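\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{proc}{Procedure}
\newtheorem*{ramsey}{Ramsey theorem for linear hypergraphs}

\newcommand{\core}{\text{\textsc{core}}}
\newcommand{\parent}{\text{\textsc{parent}}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}

\title{Minimal $H$-free completions and deletions are almost always\\ hard to enumerate, and can be hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal split, threshold and chordal completions of a graph can be listed with polynomial delay. We ask how far such results extend to classes defined by one forbidden induced subgraph $H$, and show that for most $H$ they fail.

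Suppose that $H$ has at least two edges and two non-edges, and that $H$ or its complement is $3$-connected. We prove that neither the minimal $H$-free completions nor the minimal $H$-free deletions of a graph can be enumerated in output-polynomial time, unless $\mathrm{P}=\mathrm{NP}$. This covers almost all graphs $H$, as well as all paths and cycles on at least six vertices.

The difficulty may even start with the first solution. For every graph $F$ with at least two non-edges, adding enough universal vertices to $F$ gives a graph $H$ for which computing \emph{one} inclusion-wise minimal $H$-free completion is NP-hard. The condition on $F$ is necessary.

On the positive side, we enumerate the minimal triangle-free deletions of a graph with polynomial delay and polynomial space, although their extension problem is NP-complete.
\end{abstract}

\section{Introduction}

This paper deals with the enumeration of all inclusion-wise minimal ways to give an arbitrary graph $G$ a property $\Pi$, either by adding edges (\emph{completions}) or by removing edges (\emph{deletions}). The property will always be ``having no induced subgraph isomorphic to $H$'', for a fixed graph $H$.

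Finding a completion or a deletion of minimum size is NP-hard for every $H$ with at least two edges and two non-edges \cite{ASS}. Inclusion-wise minimality is the usual relaxation. One minimal completion can be computed in polynomial time for chordal graphs \cite{RTL}, split graphs \cite{HM}, comparability graphs \cite{HMP} and cographs \cite{LMP}, among others. It is then natural to ask for all of them.

There may be exponentially many solutions, so we use the measures of Johnson, Yannakakis and Papadimitriou \cite{JYP}. An algorithm is \emph{output polynomial} if its total time is polynomial in the input size and the number of solutions. It is \emph{incremental polynomial} if the time to the next output, or to termination, is polynomial in the input size and the number of solutions already produced. It has \emph{polynomial delay} if this time is polynomial in the input size alone. Each requirement is stronger than the previous one.

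\medskip

Brosse, Lagoutte, Limouzy, Mary and Pastor \cite{BLLMP} obtained polynomial delay for minimal split and threshold completions and deletions. Polynomial delay is also known for minimal chordal deletions \cite{CU} and minimal chordal completions \cite{BLM}. Except for split graphs, these algorithms use the \emph{Proximity Search} of Conte and Uno \cite{CU}, with an argument specific to each class.

For maximal \emph{induced} subgraphs there is a general theorem behind the special cases. With finitely many obstructions, the solutions correspond to the minimal transversals of a hypergraph of bounded dimension, so they can be listed in incremental polynomial time \cite{EG,Cao}. As noted in \cite{BLLMP}, the same argument applies to deletions when the class is closed under edge removal. For other classes it breaks down, because destroying one obstruction may create another. Whether some general output-polynomial algorithm nevertheless exists is the question we answer here.

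The known negative results do not decide it. The recent lower bounds for minimal transversals \cite{KKW,Mary} concern arbitrary hypergraphs, and in bounded dimension they rule out only polynomial delay or small exponents. The authors of \cite{BLLMP} prove that the \emph{extension problem} (is there a solution containing some prescribed edges and avoiding some others?) is NP-hard for $P_k$-free graphs and for graphs without short cycles. Bliznets, Cygan, Komosa and Pilipczuk \cite{BCKP} prove that the \emph{sandwich problem}, in which some pairs of vertices may not be modified, is NP-hard for every $3$-connected $H$ with at least two non-edges. Neither kind of hardness implies hardness of enumeration. For instance, the chordal sandwich problem is NP-complete \cite{GKS}.

\medskip

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
Forbidden graph $H$ & Minimal deletions & Minimal completions\\ \hline\hline
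$K_3$ & poly.\ delay, poly.\ space & at most one solution\\
 & Theorem \ref{thm:triangle} & \\ \hline
$K_r$, $r\geq 4$ & incremental polynomial \cite{EG} & at most one solution\\ \hline
$K_r$ minus an edge, $r\geq 5$ & not settled here & one solution\\ \hline
$\geq 2$ edges, $\geq 2$ non-edges, & not output polynomial & not output polynomial\\
$H$ or $\overline{H}$ $3$-connected & Theorem \ref{thm:enum} & Theorem \ref{thm:enum}\\ \hline
any $F$ with $\geq 2$ non-edges, & not output polynomial & finding one is NP-hard\\
plus enough universal vertices & Theorem \ref{thm:enum} & Theorem \ref{thm:one}\\ \hline
\end{tabular}
\caption{Complexity of enumerating minimal $H$-free deletions and completions. The negative entries assume $\mathrm{P}\neq\mathrm{NP}$. Complementing $H$ exchanges the two columns.}
\label{tab:results}
\end{table}

Our results are summarised in Table \ref{tab:results}. They consist of one algorithm and two general lower bounds.

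In Section \ref{sec:triangle}, we enumerate minimal triangle-free deletions with polynomial delay and polynomial space. Their extension problem is NP-complete \cite{BLLMP}, and the best bound we know of was incremental polynomial time. The algorithm is a reverse search \cite{AF}, inserted in the vertex-by-vertex scheme of \cite{TIAS,LLR}.

In Section \ref{sec:enum}, we prove the main theorem: for almost every $H$, neither minimal $H$-free deletions nor minimal $H$-free completions can be listed in output-polynomial time, unless $\mathrm{P}=\mathrm{NP}$. To the best of our knowledge, this was not known for any $H$. Gluing near-copies of a $3$-connected graph along pairs of vertices is a known way to encode formulas \cite{CC,BCKP}. So is the principle of hiding a satisfying assignment behind polynomially many easy solutions \cite{LLR,KSS}. The difficulty is to combine them. The usual way to make a pair unmodifiable is to make its modification expensive, which has no effect on inclusion-wise minimality. We protect the pairs by a chain of gadgets that creates only linearly many solutions.

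In Section \ref{sec:one}, we show that computing a single minimal $H$-free completion can be NP-hard. We know of no earlier $H$ for which this was shown. The result holds for \emph{every} graph with two non-edges, once enough universal vertices are added. For these $H$ there is neither a polynomial-time first solution nor a polynomial-time \textsc{complete} function, both of which Proximity Search requires. The proof borrows the saturation idea of Eiter and Gottlob from disjunctive logic programming \cite{EGsat}, and relies on a Ramsey theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR,BNRR}.

We do not obtain a full classification. Among $3$-connected graphs, output-polynomial enumeration remains undecided only for deletions with $H$ a clique minus an edge. Our lower bounds say nothing when neither $H$ nor $\overline{H}$ is $3$-connected. In particular they do not apply to $C_4$, $C_5$, $P_5$ or the claw, nor to $P_4$, the case left open in \cite{BLLMP}.

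\section{Notations and definitions}

Graphs are finite and simple. A \emph{pair} is a set of two vertices, and a \emph{non-edge} is a pair that is not an edge. We write $\overline{G}$ for the complement of $G$, and $G[U]$ for the subgraph induced by $U$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. It is \emph{$3$-connected} if it has at least four vertices and stays connected after the removal of any two vertices or fewer.

A vertex is \emph{universal} if it is adjacent to all other vertices. We write $F\vee K_t$ for the graph obtained from $F$ by adding $t$ universal vertices. Two disjoint sets of vertices are \emph{complete} to each other if all pairs between them are edges.

An \emph{$H$-free deletion} (resp.\ \emph{completion}) of $G$ is an $H$-free graph on $V(G)$ obtained by removing (resp.\ adding) edges. It is \emph{minimal} if the set of modified pairs is inclusion-wise minimal. The added edges of a completion are its \emph{fill edges}. The minimal $H$-free deletions of $G$ are the complements of the minimal $\overline{H}$-free completions of $\overline{G}$.

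The graph $H$ is never part of the input, so constants may depend on it.

\section{Triangle-free graphs: minimal triangle-free deletions}
\label{sec:triangle}

In this section a subgraph is identified with its set of edges, so the solutions are the maximal triangle-free subsets of $E(G)$. Let $v_1,\ldots,v_n$ be the vertices of $G$, let $m=|E(G)|$, and fix an order on the edges. Let $G_i=G[v_1,\ldots,v_i]$, and let $\Sol_i$ be the set of solutions for $G_i$.

We explain how to go from $\Sol_{i-1}$ to $\Sol_i$. Put $u=v_i$, and let $U$ be the neighbourhood of $u$ in $G_i$. Removing $u$ from a solution gives a set that need not be maximal, so we first describe the sets that arise in this way.

\begin{defi}[Admissible sets]
Let $X\subseteq E(G_{i-1})$ be triangle-free. An edge $e\in E(G_{i-1})\setminus X$ is \emph{addable} to $X$ if $X\cup\{e\}$ is triangle-free. Let $Z(X)$ be the set of endpoints of addable edges. The set $X$ is \emph{admissible} (at step $i$) if $Z(X)\subseteq U$ and no edge of $X$ has both endpoints in $Z(X)$.
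\end{defi}

The members of $\Sol_{i-1}$ are exactly the admissible sets with $Z(X)=\varnothing$. We write $X[U]$ for the graph on $U$ formed by the edges of $X$ inside $U$.

\begin{lem}\label{lem:lift}
The members of $\Sol_i$ are the sets $X\cup\{uy \mid y\in I\}$, where $X$ is admissible and $I$ is a maximal stable set of $X[U]$ containing $Z(X)$. Every admissible $X$ has at least one such $I$, and these sets $I$ can be listed with polynomial delay and polynomial space.
\end{lem}

\begin{proof}
Write a subset $S$ of $E(G_i)$ as $X\cup\{uy\mid y\in I\}$, with $X\subseteq E(G_{i-1})$ and $I\subseteq U$. It is triangle-free if and only if $X$ is triangle-free and $I$ is stable in $X[U]$. Assume that this holds.

An edge $uy$ with $y\in U\setminus I$ creates a triangle with $S$ if and only if $y$ has a neighbour in $I$ in $X[U]$. An edge $ab\in E(G_{i-1})\setminus X$ creates a triangle with $S$ if and only if it is not addable to $X$, or $a,b\in I$. Hence $S$ is maximal if and only if $I$ is a maximal stable set of $X[U]$ and $Z(X)\subseteq I$. These two conditions imply that $X$ is admissible.

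If $X$ is admissible, remove $Z(X)$ and its neighbours from $X[U]$. The sets $I$ are the unions of $Z(X)$ with the maximal stable sets of the remaining graph. They are listed by the algorithm of \cite{TIAS}.
\end{proof}

It remains to enumerate the admissible sets. Although they are not closed under taking subsets, each removal of an edge can be compensated for in a unique best way.

\begin{proc}\label{proc:core}
Computation of $\core(T)$, for a triangle-free set $T\subseteq E(G_{i-1})$.
\begin{enumerate}
\item If $Z(T)\not\subseteq U$, stop and report failure.
\item If an edge of $T$ has both endpoints in $Z(T)$, remove it from $T$ and go back to Step 1.
\item Return $T$.
\end{enumerate}
\end{proc}

\begin{lem}\label{lem:core}
If $T$ has an admissible subset, then Procedure \ref{proc:core} does not fail, and $\core(T)$ is an admissible subset of $T$ that contains all the others.
\end{lem}

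\begin{proof}
Let $X\subseteq T$ be admissible. Every edge addable to $T$ is addable to $X$, so $Z(T)\subseteq Z(X)\subseteq U$ and Step 1 does not fail. An edge removed at Step 2 has both endpoints in $Z(X)$, so it is not in $X$. The inclusion $X\subseteq T$ is therefore preserved. The returned set is admissible by definition.
\end{proof}

\begin{lem}\label{lem:parent}
For every admissible $X\notin\Sol_{i-1}$, one can compute in polynomial time an admissible set $\parent(X)\supsetneq X$ such that $X=\core(\parent(X)\setminus\{e\})$ for some $e\in\parent(X)$.
\end{lem}

\begin{proof}
Extend $X$ greedily to a set $T\in\Sol_{i-1}$, which is admissible and strictly contains $X$. For every $e\in T\setminus X$, Lemma \ref{lem:core} shows that $\core(T\setminus\{e\})$ is admissible and contains $X$. As long as it differs from $X$ for some $e\in T\setminus X$, take the first such $e$ and replace $T$ by $\core(T\setminus\{e\})$. The set $T$ shrinks, stays admissible, and still strictly contains $X$. The final $T$ is the required set.
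\end{proof}

\begin{thm}\label{thm:triangle}
The minimal triangle-free deletions of a graph can be enumerated with polynomial delay and polynomial space.
\end{thm}

\begin{proof}
We define a tree with a node $(i,S)$ for each $i\geq 1$ and $S\in\Sol_i$, and a node $[i,X]$ for each $i\geq 2$ and each $X$ admissible at step $i$. The root is $(1,\varnothing)$. For $i\geq 2$, the parent of $(i,S)$ is $[i,S\cap E(G_{i-1})]$. The parent of $[i,X]$ is $(i-1,X)$ if $X\in\Sol_{i-1}$, and $[i,\parent(X)]$ otherwise. The depth is at most $n(m+2)$.

For $i<n$, the node $(i,S)$ has the single child $[i+1,S]$. The children of $[i,T]$ are of two kinds. Those of the form $(i,S)$ are listed by Lemma \ref{lem:lift}, and there is at least one. Those of the form $[i,X]$ are among the at most $m$ sets $\core(T\setminus\{e\})$, by Lemma \ref{lem:parent}. We find them by removing duplicates and testing whether $\parent(X)=T$.

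Thus the leaves are exactly the nodes $(n,S)$, and the children of any node can be listed with polynomial delay and polynomial space. Since the depth is polynomial, a depth-first traversal outputs each leaf once within the required bounds.
\end{proof}

\section{3-connected obstructions: minimal deletions and completions}
\label{sec:enum}

We now show that for most $H$ even output-polynomial time is out of reach.

\begin{thm}\label{thm:enum}
Let $H$ be a graph with at least two edges and two non-edges, such that $H$ or $\overline{H}$ is $3$-connected. Given a graph $G$ and a list of minimal $H$-free deletions of $G$, it is NP-hard to decide whether the list misses one. Unless $\mathrm{P}=\mathrm{NP}$, there is no output-polynomial algorithm enumerating minimal $H$-free deletions. The same holds for completions.
\end{thm}

The statement is invariant under complementation, so we assume that $H$ is $3$-connected. Let $h=|V(H)|$.

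We treat both problems at once. A pair is \emph{open} in a graph if it may be modified: it is an edge in the case of deletions, and a non-edge in the case of completions. Other pairs are \emph{closed}. A \emph{repair} of $G$ is a set of open pairs whose closing makes $G$ $H$-free. We wish to enumerate the minimal repairs.

Let $p\geq 2$ be the number of open pairs of $H$. There are also at least two closed pairs. Removing the endpoints of a non-edge from $H$ leaves a connected graph on at least two vertices, which has an edge. Hence $H$ has an open pair and a closed pair that are disjoint.

\subsection{Cells and wires}

\begin{defi}[Cells]
A \emph{cell} is a copy of $H$ in which at most two closed pairs have been made open. These pairs are the \emph{triggers} of the cell. The $p$ open pairs of $H$ are its \emph{options}.
\end{defi}

An \emph{assembly} is a graph built from the empty graph by the two operations below. Pairs that lie in no cell are non-edges.

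\begin{itemize}
\item[(A)] Add a cell. Either all its vertices are new, or one of its open pairs is identified with an open pair of an existing cell and its other vertices are new.
\item[(B)] Add a \emph{wire} from $P$ to $P'$, where $P$ and $P'$ are distinct open pairs of existing cells. The wire consists of pairs $P=P_0,P_1,\ldots,P_{h+2}=P'$ and of $h+2$ cells, the $j$-th having $P_{j-1}$ as a trigger and $P_j$ as an option. The pairs $P_1,\ldots,P_{h+1}$ are pairwise disjoint and made of new vertices. Each cell has $h-4$ further new vertices of its own.
\end{itemize}

Operation (B) is possible because $H$ has an open pair disjoint from a closed pair. A pair that lies in several cells is open in all of them, so every cell is an induced subgraph of the assembly.

\begin{lem}\label{lem:local}
Let $\widehat{G}$ be obtained from an assembly $G$ by turning every cell into a clique. Every $3$-connected subgraph $J$ of $\widehat{G}$ on $h$ vertices has the vertex set of a cell.
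\end{lem}

\begin{proof}
We show that both operations preserve this property. In (A), at most two vertices separate the new vertices from the other old vertices. So $J$ lies in the new cell, or uses only old vertices. In the latter case it is a subgraph of the previous $\widehat{G}$, since no edge between old vertices was added.

In (B), the subgraph $J$ avoids one of the $h+1$ disjoint pairs $P_1,\ldots,P_{h+1}$, say $P_j$. Give each of the two cells containing $P_j$ its own copy of that pair. This does not affect $J$. The two halves of the wire can now be added cell by cell with operation (A), so the previous case applies.
\end{proof}

\begin{lem}\label{lem:cells}
Let $G$ be an assembly.
\begin{enumerate}
\item A repair that contains all the triggers of a cell contains one of its options.
\item Let $D$ be a set of open pairs of cells. Suppose that in every cell, the number of options in $D$ differs from the number of triggers outside $D$. Then $D$ is a repair.
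\end{enumerate}
\end{lem}

\begin{proof}
Closing all the triggers of a cell and none of its options turns it into $H$, which proves the first item. For the second, closing $D$ gives a subgraph of $\widehat{G}$. By Lemma \ref{lem:local}, an induced copy of $H$ in it is a cell. By hypothesis, no cell is left with exactly $p$ open pairs.
\end{proof}

\subsection{The reduction}

Let $\varphi$ be a formula with at least one clause and three literals in each clause. We build an assembly $G$ with $O(|\varphi|)$ vertices, in two parts.

\paragraph{The test.}
Every cell of this part has two triggers. Some of its options are designated as \emph{outputs}, and all the others are \emph{guards}.

\begin{itemize}
\item For each variable $x$, add a cell with two outputs, named $[x]$ and $[\overline{x}]$. One trigger is a pair $\rho$ common to all these cells. The other trigger is called a \emph{safety pair}.
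\item For each clause $\ell_1\vee\ell_2\vee\ell_3$, add a cell with triggers $a_1,a_2$ and one output $z$, and a second cell with triggers $z,a_3$ and no output. Then add a wire from $[\ell_k]$ to $a_k$, for $k=1,2,3$. In the $j$-th cell of such a wire, the only output is $P_j$, and the trigger other than $P_{j-1}$ is again called a safety pair.
\end{itemize}

Each guard and each safety pair lies in just one test cell. Each test cell has a trigger that is $\rho$ or an output of another test cell. Closing $[\ell]$ will mean that the literal $\ell$ is false. The test works only if no guard is closed, and the second part enforces this.

\paragraph{The chain.}
Add a \emph{start cell}, with new vertices and no trigger, and choose one of its options as its \emph{exit}. For each guard $g$, add a \emph{lock cell} with one trigger and with $g$ as an option, and choose another of its options as its exit. Order the lock cells and the safety pairs arbitrarily. Then add the following wires, in which every cell has a single trigger and the exit of the $j$-th cell is $P_j$:

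\begin{itemize}
\item from the exit of the start cell to the trigger of the first lock cell;
\item from the exit of each lock cell to the trigger of the next one;
\item from the exit of the last lock cell to the first safety pair;
\item from each safety pair to the next one, and from the last one to $\rho$.
\end{itemize}

The cells of this part form a sequence $C_0,\ldots,C_M$, where $C_0$ is the start cell. There are distinct pairs $e_1,\ldots,e_{M+1}$, with $e_{M+1}=\rho$, such that $C_j$ has exit $e_{j+1}$ and, for $j\geq 1$, has $e_j$ as its only trigger. All safety pairs occur among the $e_j$, and they occur after the last lock cell.

The options of $C_j$ other than its exit are its \emph{stops}. A stop belongs to only one chain cell, and it belongs to a test cell only if it is a guard. For $0\leq j\leq M$ and a stop $o$ of $C_j$, define
\[
D_{j,o}=\{e_1,\ldots,e_j,o\}.
\]

\begin{lem}\label{lem:easy}
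Every $D_{j,o}$ is a minimal repair of $G$.
\end{lem}

\begin{proof}
Put $D=D_{j,o}$. We check the condition of Lemma \ref{lem:cells}(2). A chain cell $C_k$ with $k\leq j$ has one option in $D$ and no trigger outside $D$. A chain cell $C_k$ with $k>j$ has no option in $D$, and its trigger is outside $D$.

The set $D$ contains neither $\rho$ nor any output, so every test cell has a trigger outside $D$. This settles the test cells with no option in $D$. If a test cell has an option in $D$, this option is $o$, and it is a guard. Then $C_j$ is a lock cell, so $D$ contains no safety pair. The test cell therefore has one option in $D$ and two triggers outside $D$.

Hence $D$ is a repair. By Lemma \ref{lem:cells}(1), applied in turn to $C_0,\ldots,C_j$, any repair included in $D$ contains $e_1,\ldots,e_j$ and $o$.
\end{proof}

\begin{lem}\label{lem:extra}
The graph $G$ has a minimal repair different from all the $D_{j,o}$ if and only if $\varphi$ is satisfiable.
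\end{lem}

\begin{proof}
Let $D$ be such a minimal repair. It includes no $D_{j,o}$. If $e_1,\ldots,e_j\in D$, then $D$ contains an option of $C_j$. This option cannot be a stop, so $e_{j+1}\in D$. By induction, $D$ contains every $e_j$, and it follows that $D$ contains no stop. In particular, $D$ contains $\rho$ and all safety pairs, and no guard.

Consequently, a test cell whose triggers are all in $D$ has an output in $D$. For each variable $x$, one of $[x]$ and $[\overline{x}]$ is thus in $D$. Choose an assignment such that $[\ell]\in D$ for every false literal $\ell$. If a clause were false, its three wires would give $a_1,a_2,a_3\in D$, and its first cell would give $z\in D$. Its second cell would have both triggers in $D$, but it has no output. So the assignment satisfies $\varphi$.

Conversely, fix a satisfying assignment. Let $D$ consist of
\begin{itemize}
\item the pairs $e_1,\ldots,e_{M+1}$;
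\item for each false literal $\ell$, the pair $[\ell]$ and the outputs of all wires starting at $[\ell]$;
\item the pair $z$ of each clause whose first two literals are false.
\end{itemize}
Since every clause has a true literal, each cell of $G$ is in one of two situations. Either all its triggers and exactly one option are in $D$, or some trigger is outside $D$ and no option is in $D$. By Lemma \ref{lem:cells}(2), $D$ is a repair. It contains no stop, so a minimal repair included in $D$ differs from every $D_{j,o}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:enum}]
The graph $G$ and the $N=(p-1)(M+1)$ sets $D_{j,o}$ are computed in polynomial time. Lemmas \ref{lem:easy} and \ref{lem:extra} then reduce 3-SAT to the decision problem of the statement.

Suppose that an algorithm lists the minimal repairs in time $\pi(|V(G)|+s)$, where $s$ is their number and $\pi$ is a polynomial. Run it on $G$ for $\pi(|V(G)|+N)$ steps. The formula is unsatisfiable if and only if the algorithm halts within this time with exactly $N$ outputs. This decides 3-SAT in polynomial time.
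\end{proof}

\begin{cor}
The conclusions of Theorem \ref{thm:enum} hold:
\begin{enumerate}
\item for $H=P_k$ and $H=C_k$, for every $k\geq 6$;
\item for every graph $H$ on $h$ vertices whose degrees all lie between $4$ and $h-5$;
\item for a proportion of the graphs on $h$ vertices that tends to $1$ as $h$ grows.
\end{enumerate}
\end{cor}

\begin{proof}
The complement of the cycle on six vertices is the prism, which is $3$-connected. For $k\geq 7$, the complement of the cycle on $k$ vertices has minimum degree $k-3\geq (k+1)/2$, so it is $3$-connected too. The complement of the path is obtained from it by adding an edge.

For the second item, suppose that $H$ is not $3$-connected. Its vertices split into a set $Z$ with $|Z|\leq 2$ and two nonempty sets $A,B$ with no edge between them. The lower bound on the degrees gives $|A|,|B|\geq 3$, so $\overline{H}[A\cup B]$ is $3$-connected. By the upper bound, each vertex of $Z$ has at least three neighbours in $A\cup B$ in $\overline{H}$. Hence $\overline{H}$ is $3$-connected. Almost all graphs satisfy this degree condition, which gives the last item.
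\end{proof}

\section{Obstructions with universal vertices: one minimal completion}
\label{sec:one}

The instances of Section \ref{sec:enum} have solutions that are easy to find. We now build instances in which, if the formula is satisfiable, \emph{every} solution reveals a satisfying assignment.

\begin{thm}\label{thm:one}
Let $F$ be a graph with at least two non-edges. There is an integer $t_0$ such that, for all $t\geq t_0$, computing one minimal $(F\vee K_t)$-free completion of a given graph is NP-hard. The same holds for deletions, when $t\geq t_0$ isolated vertices are added to $\overline{F}$.
\end{thm}

The second statement follows from the first by complementation. The hypothesis on $F$ is necessary, unless $\mathrm{P}=\mathrm{NP}$. If $H$ has no non-edge, adding edges cannot destroy a copy of $H$. If $H$ has one non-edge, each induced copy forces one fill edge, and adding the forced edges repeatedly gives the unique minimal completion.

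From now on, $F$ has vertex set $\{1,\ldots,f\}$ and $K\geq 2$ non-edges.

The idea is the following. A completion has to choose a truth value for each variable. If these values falsify a clause, an alarm is raised, which forces more fill edges. These must be numerous enough to include an encoding of \emph{any} assignment. A satisfying assignment then gives a strictly smaller completion, with no alarm.

The obstacle is that a completion can always leave all but one of the non-edges of a given copy of $F$ unfilled. A truth value therefore cannot be stored in a single copy. We use Ramsey theory to spread it over many.

\subsection{Storing a truth value}

A hypergraph is \emph{linear} if two distinct hyperedges share at most one vertex, and \emph{ordered} if its vertex set is totally ordered. We use the following result of Ne\v{s}et\v{r}il and R\"odl \cite{NR}; see \cite{BNRR} for a stronger theorem on ordered Steiner systems.

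\begin{ramsey}
For every ordered linear $f$-uniform hypergraph $S$ and every integer $K$, there is an ordered linear $f$-uniform hypergraph $R$ with the following property. For every colouring of the hyperedges of $R$ with $K$ colours, some order-preserving injection from $V(S)$ to $V(R)$ maps all hyperedges of $S$ to hyperedges of $R$ of one colour.
\end{ramsey}

\begin{defi}[Hosts and selections]
A \emph{host} is a graph $Y$ together with a family $\RR$ of induced copies of $F$, such that every non-edge of $Y$ lies in exactly one member of $\RR$. A \emph{selection} is a set consisting of one non-edge from each member of $\RR$. A set of non-edges is \emph{saturating} if it contains a non-edge of every induced copy of $F$ in $Y$.
\end{defi}

\begin{lem}\label{lem:two}
There is a host in which every saturating set includes at least two selections.
\end{lem}

\begin{proof}
We first define an ordered hypergraph $S$. For each non-edge $\kappa$ of $F$, fix another non-edge $\kappa'$ of $F$, and take vertices $y^\kappa_1<\cdots<y^\kappa_f$. For each $i<j$, add a hyperedge made of $y^\kappa_i$, $y^\kappa_j$ and $f-2$ new vertices. Insert the new vertices in the order so that, within this hyperedge, $y^\kappa_i$ and $y^\kappa_j$ occupy the positions $\{i,j\}$ if $\{i,j\}\neq\kappa$, and the positions $\kappa'$ if $\{i,j\}=\kappa$. The hypergraph $S$ is linear. Let $R$ be given by the Ramsey theorem, for $K$ colours.

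Define a graph $Y$ on $V(R)$. A pair is a non-edge of $Y$ if and only if it lies in a hyperedge of $R$, at positions that form a non-edge of $F$. Since $R$ is linear, each hyperedge induces a copy of $F$, and these copies make $Y$ a host.

Let $D$ be saturating. It contains a non-edge of every hyperedge, so it is enough to show that it contains two non-edges of some hyperedge. Suppose not, and colour each hyperedge by the positions of its unique non-edge in $D$. We obtain a copy of $S$ whose hyperedges all have the same colour $\kappa$. The images of $y^\kappa_1,\ldots,y^\kappa_f$ induce a copy of $F$ in $Y$. Each of its non-edges lies in a hyperedge of colour $\kappa$, at positions other than $\kappa$, so it is not in $D$. This contradicts the choice of $D$.
\end{proof}

\begin{lem}\label{lem:host}
There are a host $Y$ and a map $\chi$ from its selections to $\{0,1\}$ such that every saturating set includes a selection of each value.
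\end{lem}

\begin{proof}
Let $\Sigma$ be the set of selections of the host of Lemma \ref{lem:two}. Choose $L$ such that $|\Sigma|^{2L}\,2^{1-2^L}<1$. Let $Y$ consist of $L$ copies of that host, pairwise complete to each other. It is a host, and its set of selections is $\Sigma^L$. A saturating set of $Y$ is saturating in each copy, so it includes all members of some product $\Sigma_1\times\cdots\times\Sigma_L$ of two-element subsets of $\Sigma$.

There are at most $|\Sigma|^{2L}$ such products. A uniformly random map $\chi$ is constant on a given one with probability $2^{1-2^L}$. Hence some $\chi$ is constant on none of them.
\end{proof}

\subsection{The reduction}

Fix $Y$ and $\chi$ as in Lemma \ref{lem:host}; they depend only on $F$. Let $\varphi$ be a formula in which each clause has three distinct variables and each variable occurs in at most four clauses. Satisfiability is NP-complete for such formulas \cite{Tovey}.

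We start from the following vertex-disjoint graphs, called \emph{blocks}:
\begin{itemize}
\item for each variable $x$, a copy $Y_x$ of the host and, for each non-edge $e$ of $Y_x$, a copy $Q_e$ of $F$; these are the \emph{blocks of $x$};
\item $K+1$ copies $W_0,\ldots,W_K$ of $F$, the \emph{alarm blocks}.
\end{itemize}
Two blocks are made complete to each other if one of them is an alarm block, if they are blocks of the same variable, or if they are blocks of two variables that share a clause. There is no other edge between blocks.

Let $b$ be the total number of vertices in the blocks of one variable. Put
\[
t_0=9b+(K+1)f+1,
\]
and let $H=F\vee K_t$ with $t\geq t_0$. A variable shares a clause with at most eight others. So a clique of block vertices has fewer than $t$ vertices, even after non-edges inside blocks are filled.

A \emph{rule} $(T,C)$ consists of an induced copy $C$ of $F$ in a block, and a set $T$ of non-edges taken from pairwise distinct other blocks. We use four kinds of rules.
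\begin{itemize}
\item[(R1)] $(\varnothing,C)$, for each variable $x$ and each member $C$ of the family $\RR$ of $Y_x$.
\item[(R2)] $(\{e\},Q_e)$, for each variable $x$ and each non-edge $e$ of $Y_x$.
\item[(R3)] For each clause, on variables $x,y,z$, consider all selections $\sigma_x,\sigma_y,\sigma_z$ of $Y_x,Y_y,Y_z$ whose values under $\chi$ falsify it. Take the rules $(T,W_i)$ for all $i$ and all sets $T$ consisting of one non-edge of $Q_e$ for each $e\in\sigma_x\cup\sigma_y\cup\sigma_z$.
\item[(R4)] $(T,C)$, for each set $T$ consisting of one non-edge of each alarm block, each variable $x$, and each induced copy $C$ of $F$ in $Y_x$.
\end{itemize}
There are $O(|\varphi|)$ rules. In each of them, the blocks involved are pairwise complete to each other, and $2|T|<t$.

For each rule $(T,C)$, add a clique of $t-2|T|$ \emph{private} vertices. They are adjacent to the vertices of $C$, to the endpoints of the pairs in $T$, and to nothing else outside the clique. The closed neighbourhood of a private vertex is the \emph{support} of its rule. It has $f+t$ vertices, and its only non-edges are the pairs of $T$ and the $K$ non-edges of $C$. Call the resulting graph $G$.

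Filling all of $T$ and no non-edge of $C$ turns the support into $H$. So the set $D$ of fill edges of any $H$-free completion of $G$ satisfies, for every rule $(T,C)$:
\begin{equation}\label{eq:rule}
\text{if $T\subseteq D$, then $D$ contains a non-edge of $C$.}
\end{equation}

\begin{lem}\label{lem:honest}
For each variable $x$, let $\sigma_x$ be a selection of $Y_x$, and suppose that the values $\chi(\sigma_x)$ satisfy $\varphi$. Let $D^*$ consist of the pairs $e$ of all the $\sigma_x$, together with one arbitrary non-edge of $Q_e$ for each of them. Then adding $D^*$ to $G$ gives an $H$-free graph.
\end{lem}

\begin{proof}
Suppose that this graph has an induced copy of $H$. The copy has $t$ universal vertices. They form a clique, so one of them is private. The copy lies in the closed neighbourhood of this vertex, and by cardinality it is the support of a rule $(T,C)$. This support must be left with exactly $K$ non-edges. Thus $|T\setminus D^*|$ equals the number $c$ of non-edges of $C$ that belong to $D^*$. We check that this never happens.

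For (R1), $|T\setminus D^*|=0$ and $c=1$. For (R2), one of the two numbers is $1$ and the other is $0$. For (R4), $|T\setminus D^*|=K+1>c$.

For (R3), $c=0$, so we would have $T\subseteq D^*$. The set $D^*$ meets $Q_e$ only when $e$ belongs to one of the $\sigma_x$. Hence the three selections defining the rule would be included in, and therefore equal to, the corresponding selections of the statement. Their values would falsify a clause, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The complete graph is $H$-free, so $G$ has a minimal $H$-free completion. Let $D$ be the set of fill edges of any one. By (R1) and \eqref{eq:rule}, $D$ includes a selection of each $Y_x$. Pick one for each variable, and let $\alpha$ be the assignment given by their values. We claim that if $\varphi$ is satisfiable, then $\alpha$ satisfies it. One minimal completion is then enough to decide satisfiability in polynomial time.

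Suppose that $\varphi$ is satisfiable and that $\alpha$ falsifies a clause. By (R2), $D$ contains a non-edge of $Q_e$ whenever it contains the non-edge $e$ of a host. By (R3), applied to the falsified clause, $D$ contains a non-edge of every alarm block. By (R4), its restriction to each $Y_x$ is saturating.

By Lemma \ref{lem:host}, we can now choose selections $\sigma_x\subseteq D$ whose values form a satisfying assignment. For each pair $e$ of these selections, choose a non-edge of $Q_e$ in $D$. Lemma \ref{lem:honest} gives an $H$-free completion with set of fill edges $D^*\subseteq D$. The inclusion is strict, since $D^*$ contains no pair of an alarm block. This contradicts the minimality of $D$.
\end{proof}

The constant $t_0$ given by this proof is very large. Some condition beyond those of Theorem \ref{thm:enum} is needed, however. Suppose that every vertex of $H$ has exactly one non-neighbour, and let $X$ be a minimal $H$-free completion of $G-v$. Add $v$ to $X$ with its edges in $G$. As long as there is an induced copy of $H$, it contains $v$; join $v$ to its non-neighbour in that copy. The result is a minimal completion of $G$. Indeed, any completion included in it restricts to $X$, and must then contain each added edge in turn. Hence, for the octahedron $K_{2,2,2}$, one minimal completion is found in polynomial time, while Theorem \ref{thm:enum} rules out listing all of them in output-polynomial time. We do not know whether finding one is NP-hard for some $H$ without a universal vertex.

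\end{document}
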